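\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corr}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Morita invariance of the full centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davydov proved that the full centre of an algebra in any monoidal category is the centre of its category of modules, and hence a Morita invariant. We give a short proof which applies one Yoneda-type lemma twice: first to a natural transformation, then to the equation expressing its linearity. The commutative algebra structure of the full centre comes as a by-product.

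We also shorten the comparison of the full centre with a left centre.
\end{abstract}

\tableofcontents

\section{Introduction}

The centre of a ring $A$ can be read off from its right modules by the following folklore argument. An operation $f_M:M\to M$ which is natural in the module $M$ is determined by its value $g=f_A(1)$: it is $m\mapsto mg$, and $g$ is arbitrary. The operation is $A$-linear when $f_M(m)a=f_M(ma)$. Both sides of this equation are again natural operations in $m$, so it is enough to compare them at $m=1$. There the equation reads $ga=ag$.

For an algebra $A$ in a monoidal category $\cC$ the role of the centre is played by the \emph{full centre} $Z(A)$, a commutative algebra in the monoidal centre $\cZ(\cC)$. It arose in conformal field theory, where $\cC$ is modular \cite{ffrs,kr}. Davydov \cite{da} defined it for arbitrary $\cC$ by a universal property. He also defined the centre $Z(\cM)$ of a $\cC$-module category, and obtained Morita invariance from his main theorem, $Z(\cC_A)=Z(A)$ \cite[Theorem 6.2, Corollary 6.3]{da}. His proof constructs functors in both directions and checks their properties by separate diagrams. The full centre was later described through the centre of a pseudomonoid \cite{st} and as an internal hom \cite{dkr}. For finite linear categories its Morita invariance has been obtained through bimodules \cite[Corollary 3.11]{kyz} and through adjoint algebras \cite[Section 3.4.2]{fgsw}. There are also versions for relative centres \cite[Theorem 3.26]{lw} and for monoidal 2-categories \cite{xu}.

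In this note we show that the argument for rings proves Davydov's theorem in full generality. The principle that an operation is determined by its value at the unit is a form of Pareigis' reconstruction of an algebra from its modules \cite{pa}; we prove it in section \ref{alg}. After recalling the two centres (section \ref{cen}) we use this principle twice (section \ref{mi}). The second use is the source of the simplification: the equation defining the full centre is the value at the unit of the equation expressing $A$-linearity, so neither implication between them needs a separate proof. Remark \ref{comp} compares the two proofs step by step. We end with left centres (section \ref{lc}). No result of the papers above is assumed.

As in \cite{da}, the category $\cC$ is strict monoidal with unit $I$, and is subject to no other condition. Tensor products and actions, of objects and of morphisms, are written by juxtaposition. Composition is always written $\circ$ and binds less tightly. An object also stands for its identity morphism, so that $\mu\circ gA$ means $\mu\circ(g\otimes 1_A)$.

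\section{Algebras and their modules}\label{alg}

Let $A$ be an algebra in $\cC$, with multiplication $\mu:AA\to A$ and unit $\iota:I\to A$. A right \emph{$A$-module} is an object $M$ with a morphism $\nu_M:MA\to M$ such that
$$\nu_M\circ\nu_MA=\nu_M\circ M\mu,\qquad \nu_M\circ M\iota=1_M.$$
The modules form a category $\cC_A$, which contains $A$ with $\nu_A=\mu$. It is a left $\cC$-module category: for $X\in\cC$ the object $XM$ is a module with $\nu_{XM}=X\nu_M$. By the definition of a homomorphism, $\nu_M$ is natural in $M\in\cC_A$. By the first axiom, $\nu_M:MA\to M$ is itself a homomorphism.

The module categories $\cC$ and $\cC_A$ are strict; for other module categories we suppress the constraints. A \emph{module functor} is a functor $G$ with natural isomorphisms $G_{X,M}:G(XM)\to XG(M)$ such that
\begin{equation}\label{mf}
G_{XY,M}=XG_{Y,M}\circ G_{X,YM},\qquad G_{I,M}=1.
\end{equation}
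A \emph{module transformation} $t:G\to H$ is a natural transformation such that
$$H_{X,M}\circ t_{XM}=Xt_M\circ G_{X,M}.$$
The forgetful functor $U:\cC_A\to\cC$ is a module functor with $U_{X,M}=1$.

Let $G:\cC\to\cC$ be a module functor. A module transformation $t:GU\to U$ has components $t_M:G(M)\to M$, indexed by $A$-modules. We call
$$\bar t=t_A\circ G(\iota):G(I)\to A$$
its \emph{value at the unit}. The next lemma is the version for algebras of the reconstruction in \cite[Sections 3 and 4]{pa}.

\begin{lem}\label{unit}
The map $t\mapsto\bar t$ is a bijection from module transformations $GU\to U$ to morphisms $G(I)\to A$. The transformation with value $g$ is
\begin{equation}\label{inv}
t_M=\nu_M\circ Mg\circ G_{M,I}.
\end{equation}
\end{lem}
\begin{proof}
The homomorphism $\nu_M$ has the section $M\iota$ in $\cC$. So naturality of $t$, its module property, and naturality of $G_{M,-}$ give in turn
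$$t_M=\nu_M\circ t_{MA}\circ G(M\iota)
=\nu_M\circ Mt_A\circ G_{M,A}\circ G(M\iota)
=\nu_M\circ M\bar t\circ G_{M,I}.$$
Conversely, for any $g$ the family (\ref{inv}) is natural, and it is a module transformation by (\ref{mf}) and $\nu_{XM}=X\nu_M$. By naturality of $G_{-,I}$ its value at the unit is $\mu\circ Ag\circ\iota G(I)=g$.
\end{proof}

\section{Centres of algebras and of module categories}\label{cen}

An object of the \emph{monoidal centre} $\cZ(\cC)$ \cite{js} is an object $Z\in\cC$ with a half-braiding, that is, with natural isomorphisms $z_X:ZX\to XZ$ such that
\begin{equation}\label{hb}
z_{XY}=Xz_Y\circ z_XY,\qquad z_I=1.
\end{equation}
Its morphisms are those of $\cC$ which commute with half-braidings. The product $ZZ'$ has the half-braiding $z_XZ'\circ Zz'_X$, and the morphisms $z_{Z'}:ZZ'\to Z'Z$ make $\cZ(\cC)$ braided.

The next two definitions are from \cite{da}. Let $\cP(A)$ be the category of pairs $(Z,g)$, where $Z\in\cZ(\cC)$ and $g:Z\to A$ is a morphism of $\cC$ with
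\begin{equation}\label{cp}
\mu\circ gA=\mu\circ Ag\circ z_A.
\end{equation}
A morphism $(Z,g)\to(Z',g')$ is a morphism $h:Z\to Z'$ of $\cZ(\cC)$ with $g=g'\circ h$. The \emph{full centre} $(Z(A),\zeta)$ is the terminal object of $\cP(A)$, when there is one.

Now let $\cM$ be a $\cC$-module category and $Z\in\cZ(\cC)$. By (\ref{hb}), the functor $M\mapsto ZM$ is a module functor with structure $z_XM$. Let $\cP(\cM)$ be the category of pairs $(Z,f)$, where $f$ is a module transformation from this functor to the identity. Thus $f_M:ZM\to M$ is a natural family of morphisms of $\cM$ with
\begin{equation}\label{cn}
f_{XM}=Xf_M\circ z_XM.
\end{equation}
A morphism $(Z,f)\to(Z',f')$ is a morphism $h:Z\to Z'$ of $\cZ(\cC)$ with $f_M=f'_M\circ hM$. The \emph{centre} $Z(\cM)$ is the terminal object of $\cP(\cM)$, when there is one.

Horizontal composition of module transformations makes $\cP(\cM)$ monoidal, with unit $(I,1)$ and product
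\begin{equation}\label{prod}
(Z,f)(Z',f')=(ZZ',f*f'),\qquad (f*f')_M=f_M\circ Zf'_M.
\end{equation}

\begin{prop}[{\cite[Proposition 6.1]{da}}]\label{com}
If $Z(\cM)$ exists, the unique morphisms of pairs $Z(\cM)Z(\cM)\to Z(\cM)$ and $I\to Z(\cM)$ make it a commutative algebra in $\cZ(\cC)$.
\end{prop}
\begin{proof}
The braiding is a morphism of pairs, because naturality of $f$ and (\ref{cn}) give
$$f_M\circ Zf'_M=f'_M\circ f_{Z'M}=f'_M\circ Z'f_M\circ z_{Z'}M.$$
So each axiom of a commutative algebra equates two parallel morphisms into the terminal object of $\cP(\cM)$.
\end{proof}

\section{Morita invariance}\label{mi}

\begin{theo}[{\cite[Theorem 6.2, Proposition 4.1]{da}}]\label{main}
For any algebra $A$ in $\cC$, the assignment $(Z,f)\mapsto(Z,f_A\circ Z\iota)$ is an isomorphism of categories $\cP(\cC_A)\to\cP(A)$. Hence $Z(A)$ exists if and only if $Z(\cC_A)$ does, and then
$$Z(\cC_A)=Z(A).$$
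The commutative algebra structure of $Z(\cC_A)$ is the unique algebra structure in $\cZ(\cC)$ for which $\zeta:Z(A)\to A$ is a homomorphism.
\end{theo}
\begin{proof}
Fix $Z\in\cZ(\cC)$. The endofunctors $G(Y)=ZY$ and $H(Y)=ZYA$ of $\cC$ are module functors, with structures $z_XY$ and $z_XYA$. To give an object $(Z,f)$ of $\cP(\cC_A)$ is to give a module transformation $f:GU\to U$ whose components are $A$-linear:
\begin{equation}\label{lin}
\nu_M\circ f_MA=f_M\circ Z\nu_M.
\end{equation}
By lemma \ref{unit} for $G$, the module transformations $f:GU\to U$ correspond to arbitrary morphisms $g=\bar f:Z\to A$, and $f_A=\mu\circ Ag\circ z_A$.

Both sides of (\ref{lin}) are module transformations $HU\to U$, since $f$ is a module transformation and $\nu$ is natural with $\nu_{XM}=X\nu_M$. By lemma \ref{unit} for $H$, they are equal if and only if their values at the unit are equal. These values are
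$$\mu\circ f_AA\circ Z\iota A=\mu\circ gA\qquad\text{and}\qquad f_A\circ Z\mu\circ Z\iota A=f_A,$$
the two sides of (\ref{cp}). So the assignment is bijective on objects. It is also bijective on morphisms: for $h:Z\to Z'$ in $\cZ(\cC)$ the module transformation $f'_M\circ hM$ has value $g'\circ h$, so it equals $f$ exactly when $g'\circ h=g$.

Finally, the unit of $\cP(\cC_A)$ has value $\iota$. Since $f_A=\mu\circ gA$, the product $f*f'$ has value $f_A\circ Zg'=\mu\circ gg'$. Thus the multiplication $m$ and the unit $u$ of proposition \ref{com} are the unique morphisms of $\cZ(\cC)$ with $\zeta\circ m=\mu\circ\zeta\zeta$ and $\zeta\circ u=\iota$.
\end{proof}

Algebras $A$ and $B$ are \emph{Morita equivalent} if some module functor $\Phi:\cC_A\to\cC_B$ is an equivalence.

\begin{corr}[{\cite[Corollary 6.3]{da}}]
If $A$ and $B$ are Morita equivalent and one of them has a full centre, then so does the other, and $Z(A)\simeq Z(B)$ as commutative algebras in $\cZ(\cC)$.
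\end{corr}
\begin{proof}
This is transport of structure. As $\Phi$ is an equivalence, the rule $e_{\Phi(M)}\circ\Phi_{Z,M}=\Phi(f_M)$ is a bijection between natural families $f_M:ZM\to M$ in $\cC_A$ and $e_N:ZN\to N$ in $\cC_B$. The identifications $\Phi_{X,M}$ are natural and satisfy (\ref{mf}). So $\Phi$ takes condition (\ref{cn}), the condition on morphisms of pairs, the unit and the product (\ref{prod}) at $M$ to their counterparts at $\Phi(M)$. Hence $\cP(\cC_A)$ and $\cP(\cC_B)$ are isomorphic monoidal categories over $\cZ(\cC)$, and theorem \ref{main} applies.
\end{proof}

\begin{rem}\label{comp}
The bijection in theorem \ref{main} is Davydov's, as is the use of terminal objects to produce algebras. His proof of the bijection consists of five verifications. Three of them do not involve (\ref{cp}), and lemma \ref{unit} for $G$ does their work. The other two, which are the largest diagrams, derive (\ref{cp}) from (\ref{lin}) and (\ref{lin}) from (\ref{cp}). Both are replaced here by a second use of the same lemma. The diagrams of \cite[Proposition 4.1, Remark 4.2]{da} are not needed either. In particular, we never check that (\ref{cp}) is closed under products: this follows from the theorem, because module transformations compose.

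The bijection is also related to the formal theory of monads, where Lack and Street \cite{ls} describe the 2-cells between liftings to Eilenberg--Moore objects by an equation of the same shape as (\ref{cp}).
\end{rem}

\section{Left centres}\label{lc}

The other comparison theorem of \cite{da} can also be proved by passing an equation through a bijection. Let $B$ be an algebra in $\cZ(\cC)$. Its \emph{left centre} $C_l(B)$ is terminal among the morphisms $y:Z\to B$ of $\cZ(\cC)$ with
\begin{equation}\label{lcp}
\mu_B\circ yB=\mu_B\circ By\circ z_B.
\end{equation}
It is given the algebra structure for which $C_l(B)\to B$ is a homomorphism.

Suppose that the forgetful functor $\cZ(\cC)\to\cC$ has a right adjoint $R$. Put $B=R(A)$ and let $\beta:B\to A$ be the counit, so that $y\mapsto\beta\circ y$ is a bijection $\cZ(\cC)(Z,B)\to\cC(Z,A)$. The standard algebra structure on $B$ is defined through this bijection by
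$$\beta\circ\mu_B=\mu\circ\beta\beta,\qquad\beta\circ\iota_B=\iota.$$

\begin{theo}[{cf.\ \cite[Theorem 5.4]{da}}]
Suppose that $Z\beta:ZB\to ZA$ is an epimorphism for every $Z\in\cZ(\cC)$. Then $Z(A)$ exists if and only if $C_l(R(A))$ does, and they coincide as algebras.
\end{theo}
\begin{proof}
Let $y:Z\to B$ be a morphism of $\cZ(\cC)$ and put $g=\beta\circ y$. The two sides of (\ref{lcp}) are morphisms of $\cZ(\cC)$ into $B$, so they are equal if and only if their composites with $\beta$ are equal. These composites are
$$\mu\circ g\beta=\mu\circ gA\circ Z\beta\qquad\text{and}\qquad
\mu\circ\beta g\circ z_B=\mu\circ Ag\circ z_A\circ Z\beta.$$
Cancelling $Z\beta$ shows that (\ref{lcp}) for $y$ is equivalent to (\ref{cp}) for $g$. So the two universal properties agree. If $Z$ is an algebra, composition with $\beta$ likewise shows that $y$ is a homomorphism if and only if $g$ is.
\end{proof}

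\begin{rem}
The hypothesis in \cite{da} is worded as the counit being epi, but the morphism cancelled in the proof there is also $Z\beta$. We have stated the hypothesis in the form in which it is used. It follows from $\beta$ being epi whenever tensoring preserves epimorphisms, for instance when $\cC$ is rigid. It is automatic when $\cC$ is braided, and so in the modular case: then $A$ carries a half-braiding, and the morphism $A\to B$ corresponding to $1_A$ is a section of $\beta$.
\end{rem}

\end{document}
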